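\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{{\em #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator\tb{tb}
\DeclareMathOperator\rot{rot}

\begin{document}

\title{On contact cosmetic surgery with equal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contact cosmetic surgery conjecture compares contact surgeries with different coefficients. We study what happens when this restriction is dropped. Two different contact surgeries on a Legendrian knot in $S^3$ can be isotopic only if $\tb<0$ and either $|\rot|\leq 1$ or $\tb+|\rot|=-1$, and this condition is sufficient for knots that destabilize with both signs. If the surgeries are fillable, the knot must be slice and quasi-positive. This exception really occurs, for infinitely many Lagrangian slice knots. We also show that every Legendrian knot in $S^3$ has two different surgeries that are contactomorphic, and we prove the conjecture for integral surgeries on knots with $|\tb|\geq 2$ in every contact integer homology sphere.
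\end{abstract}

\maketitle

\section{Introduction}
In this paper we extend the contact cosmetic surgery theorem of Etnyre and Shah in two directions. We allow the two surgeries to have the same coefficient, and we allow ambient manifolds that are not L-spaces.

We begin with what is known. A contact surgery on a Legendrian knot $L$ replaces a standard neighborhood of $L$ by a tight solid torus. If the new meridian has slope $r$, we call $r$ the \dfn{smooth coefficient} and $r-\tb(L)\neq 0$ the \dfn{contact coefficient}. The contact cosmetic surgery conjecture says that on a non-trivial Legendrian knot in $(S^3,\xi_{std})$, surgeries with different coefficients are never contactomorphic. Building on the smooth results of \cite{DLM, Hanselman, NiWu}, Etnyre and Shah proved the following.

\begin{theorem}[Etnyre and Shah, \cite{ES}]\label{es}
A counterexample to the contact cosmetic surgery conjecture must have smooth coefficients $\pm2$, and the knot must be Lagrangian slice, quasi-positive, and of genus $2$.
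\end{theorem}

Chakraborty, Das, and Shah \cite{CDS} stated the conjecture for all contact integer homology spheres. They proved it, with a similar exception, in L-spaces with non-zero contact invariant. More recently, the preprint \cite{OAI} has announced a proof of the smooth cosmetic surgery conjecture in $S^3$, which removes the exception from Theorem~\ref{es}. We will not use \cite{OAI}.

These results do not say whether a contact surgery is determined by its outcome, because one coefficient usually allows several tight structures on the new solid torus. We call two surgeries with the same coefficient \dfn{different} if these structures are not isotopic relative to the boundary. Following \cite{ES}, two different surgeries are \dfn{strongly-cosmetic} if the resulting contact structures are isotopic, and \dfn{weakly-cosmetic} if they are contactomorphic. As in \cite{ES}, isotopies preserve coorientations, while contactomorphisms may reverse them. Etnyre and Shah asked which Legendrian knots admit such surgeries \cite[Question~1.3]{ES}, and the question is repeated in \cite{CDS} for L-space homology spheres. The results on it in \cite[Proposition~1.4]{ES} concern negative contact coefficients, the smooth coefficient $-2$, and knots for which a contact $(+1/n)$-surgery has non-zero contact invariant.

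Our main result applies to all knots and all coefficients.

\begin{theorem}\label{main}
Let $L$ be a Legendrian knot in $(S^3,\xi_{std})$, or more generally a null-homologous Legendrian knot in a Stein fillable contact rational homology sphere. If $L$ admits strongly-cosmetic surgeries, then
\begin{equation}\label{star}
\tb(L)<0, \quad\text{and either}\quad |\rot(L)|\leq 1 \quad\text{or}\quad \tb(L)+|\rot(L)|=-1,\tag{$*$}
\end{equation}
and their smooth coefficient is larger than $\tb(L)/2$. Conversely, if $L$ satisfies \eqref{star} and has both a positive and a negative destabilization, then $L$ admits strongly-cosmetic surgeries.
\end{theorem}

The possible exceptions in Theorem~\ref{es} have $\tb=-1$ and $\rot=0$, so they satisfy \eqref{star}. Thus if a non-trivial Legendrian knot in $S^3$ fails \eqref{star}, for instance if $\tb\geq0$, then \emph{all} of its contact surgeries are distinct. Those with different coefficients are not contactomorphic, and those with the same coefficient are not isotopic. No better statement can be made in terms of $\tb$ and $\rot$, since every pair of classical invariants is realized by a positive torus knot that has been stabilized with both signs.

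The surgeries produced in the converse are overtwisted. For fillable surgeries we obtain a statement of the same form as Theorem~\ref{es}.

\begin{theorem}\label{fillable}
Let $L$ be a Legendrian knot in $(S^3,\xi_{std})$. No weakly fillable contact surgery on $L$ is isotopic to a different one, unless $L$ is smoothly slice and quasi-positive and $\tb(L)+|\rot(L)|=-1$.
\end{theorem}

In view of \cite{OAI}, one might expect that the unknot is the only true exception here too. This is false.

\begin{theorem}\label{examples}
There are infinitely many knot types in $S^3$ with a Lagrangian slice representative $L$ having the following property. For every rational $r>0$, every contact surgery on $L$ with smooth coefficient $r$ is Stein fillable and is isotopic to a different contact surgery on $L$.
\end{theorem}

\begin{remark}
Theorem~\ref{examples} shows that the case $n=1$ of \cite[Proposition~1.4(2)]{ES} needs an extra hypothesis when $\tb(L)=-1$. For our knots contact $(+1)$-surgery is Stein fillable, so it has non-zero contact invariant, and yet there are strongly-cosmetic surgeries for all larger coefficients. The point is that this manifold has $b_1=1$, so different stabilizations can give Stein cobordisms with isomorphic spin$^c$ structures.
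\end{remark}

The weak half of the question has a complete answer in $S^3$. It was observed in \cite[Remark~1.5]{ES} that a knot isotopic to its Legendrian mirror has weakly-cosmetic surgeries. No symmetry is needed.

\begin{proposition}\label{weak}
Every Legendrian knot in $(S^3,\xi_{std})$ admits weakly-cosmetic surgeries, for every sufficiently negative integer coefficient.
\end{proposition}

Finally, we return to different coefficients. Here we assume neither that the manifold is an L-space nor that the contact structure is tight.

\begin{theorem}\label{ambient}
Let $L$ be a null-homologous Legendrian knot in a contact rational homology sphere $Y$, and suppose that contact surgeries on $L$ with smooth coefficients $r\neq r'$ are contactomorphic.
\begin{enumerate}
\item The numbers $r$ and $r'$ have the same sign if and only if $r-\tb(L)$ and $r'-\tb(L)$ have the same sign.
\item If $Y$ is an integer homology sphere and $r,r'$ are integers, then $r=-r'\in\{\pm1,\pm2\}$, and $(\tb(L),|\rot(L)|)$ is $(0,1)$, $(\pm1,0)$, or $(\pm1,2)$.
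\end{enumerate}
\end{theorem}

In particular, the conjecture of \cite{CDS} holds for integral surgeries whenever $|\tb(L)|\geq2$.

Like the proof of Theorem~\ref{es}, the proofs of Theorems~\ref{main} and~\ref{ambient} compare $d_3$-invariants. For Theorem~\ref{main} we must handle continued fractions of arbitrary length. We avoid inverting the intersection matrix and use instead an estimate proved in the Appendix. Theorem~\ref{examples} is proved by carrying an isotopy that exists for the unknot through a Legendrian surgery on a highly stabilized knot.

Our answer to the strong half of the question is not complete. For a knot that satisfies \eqref{star} but does not destabilize with both signs, we find different surgeries that are homotopic as plane fields, but in general we cannot decide whether they are isotopic.

\begin{question}
Does every Legendrian knot satisfying \eqref{star} admit strongly-cosmetic surgeries?
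\end{question}

\section{Background and preliminary results}\label{background}

We use the slope and Farey graph conventions of \cite{ES}, so slopes increase in the clockwise direction. Throughout, $L$ is an oriented null-homologous Legendrian knot in a contact rational homology sphere $(Y,\xi_Y)$. We set $t=\tb(L)$ and $\rho=\rot(L)$, and recall that $t+\rho$ is odd. The smooth coefficient is $r=p/q$, in lowest terms with $q>0$, and the contact coefficient is $s=r-t$. A surgery is \dfn{positive} or \dfn{negative} according to the sign of $s$. We write $E_L$ for the complement of a standard neighborhood of $L$ and $V$ for the new solid torus.

\subsection{Contact structures on the surgery torus}\label{torus}
The following facts are from \cite{Giroux, Honda}. A tight structure on $V$ is described by the minimal path in the Farey graph from $r$ clockwise to $t$, with a sign on every edge but the first. Each signed edge corresponds to a basic slice. Two tight structures on $V$ are isotopic relative to the boundary if and only if the Legendrian boundary of a meridional disk has the same rotation number in both \cite[Proposition~4.23]{Honda}.

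If two adjacent basic slices form a path that can be shortened to one edge, their union is tight when the signs agree and overtwisted otherwise. If one of the two edges is instead the unsigned edge of a solid torus, the union is tight for either sign.

When $s>0$, the torus $V$ contains a boundary-parallel convex torus of slope $\infty$. Thus $V=B\cup V'$, where $B$ is a basic slice with slopes $\infty$ and $t$. We call $B$ an \dfn{outer slice}.

\subsection{Surgery diagrams and homotopy classes}\label{diagrams}
Write $[b_1,\ldots,b_l]$ for $b_1-1/(b_2-\cdots-1/b_l)$. If $s<0$, put $k=0$ and $-s=[b_1,\ldots,b_l]$, with $b_1\geq1$ and the other $b_i\geq2$. If $s>0$, put $k=\lceil 1/s\rceil$. In this case put $l=0$ if $s=1/k$, and otherwise write $s/(ks-1)=[b_1,\ldots,b_l]$, with all $b_i\geq2$.

Form a link $K_1,\ldots,K_{k+l}$ by starting from $L$ and taking successive Legendrian push-offs, stabilizing $b_1-1$ times when forming $K_{k+1}$ and $b_i-2$ times when forming $K_{k+i}$ for $i\geq2$. Perform contact $(+1)$-surgery on the first $k$ components and contact $(-1)$-surgery on the rest. The possible rotation numbers of the $K_i$ correspond bijectively to the contact $(s)$-surgeries on $L$ \cite{DG04, DGS}.

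Let $W$ be the trace of this surgery. For $H_2(W)$ we use the basis $K_1,K_1-K_2,K_2-K_3,\ldots$, with signs adjusted so that consecutive classes have intersection number $1$. The intersection matrix $Q$ is then tridiagonal, with diagonal
\begin{equation}\label{diag}
\begin{cases}
(t-b_1,-b_2,\ldots,-b_l) & \text{if } s<0,\\
(t+1,\underbrace{2,\ldots,2}_{k-1},1-b_1,-b_2,\ldots,-b_l) & \text{if } s>0.
\end{cases}
\end{equation}
Let $\bc$ be the vector of rotation numbers in this basis. For $s>0$ it is
\begin{equation}\label{rotvec}
\bc=(\rho,\underbrace{0,\ldots,0}_{k-1},x_1,\ldots,x_l),\qquad |x_1|\leq b_1-1,\quad |x_i|\leq b_i-2 \ \ (i\geq2).
\end{equation}
Each $x_i$ has the parity of its bound, and all such values occur.

By \cite{DGS}, the spin$^c$ structure of the surgery $\xi$ extends over $W$, restricting to that of $\xi_Y$ and having Chern class $\bc$ on $H_2(W)$. For $r\neq0$, in the normalization of \cite{ES},
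\begin{equation}\label{d3}
d_3(\xi)=d_3(\xi_Y)+\tfrac14\big(\bc^TQ^{-1}\bc-3\sigma(Q)-2(k+l)\big)+k.
\end{equation}
Plane fields on a rational homology sphere are classified up to homotopy by their spin$^c$ structures and $d_3$-invariants \cite{Gompf}. Two surgeries with vectors $\bc,\bc'$ have the same spin$^c$ structure exactly when $\bc-\bc'=2Q\bu$ for an integer vector $\bu$. In that case $\bc^TQ^{-1}\bc-\bc'^TQ^{-1}\bc'=2(\bc+\bc')\cdot\bu$. So for $r\neq 0$ the two surgeries are homotopic if and only if there is an integer vector $\bu$ with
\begin{equation}\label{crit}
\bc-\bc'=2Q\bu\qquad\text{and}\qquad(\bc+\bc')\cdot\bu=0.
\end{equation}

For $s>1$ we can simplify $Q$. Put $n=\lfloor r\rfloor$ and $h=n-t\geq1$. Put $m=0$ if $r=n$, and otherwise write $1/(r-n)=[a_1,\ldots,a_m]$, with all $a_i\geq2$. Set
\begin{equation}\label{ranges}
e_1=a_1-1,\qquad e_i=a_i-2\ \ (i\geq2).
\end{equation}

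\begin{lemma}\label{reduce}
Suppose $s>1$. In \eqref{crit}, and in \eqref{d3} with $k=1$ and $l=m$, we may take $Q$ to be the tridiagonal matrix with diagonal $(n,-a_1,\ldots,-a_m)$ and off-diagonal entries $1$, and
\[
\bc=\big(\rho+\epsilon(h-1),\ \epsilon+z_1,\ z_2,\ldots,z_m\big),
\]
where $\epsilon=\pm1$, $|z_i|\leq e_i$, and $z_i\equiv e_i \pmod 2$. These vectors correspond bijectively to the contact $(s)$-surgeries on $L$.
\end{lemma}

\begin{proof}
Here $k=1$. The function $f(s)=s/(s-1)$ satisfies $f(s+1)=2-1/f(s)$. Hence $(b_1,\ldots,b_l)$ consists of $h-1$ twos followed, if $m>0$, by $a_1+1,a_2,\ldots,a_m$.

If $h=1$, then \eqref{diag} is already of the required form, and we write $x_1$ as $\epsilon+z_1$ in any allowed way. If $h\geq2$, the second basis vector has square $-1$, and $\bc$ takes the value $\epsilon=x_1=\pm1$ on it. Split it off by adding it to its two neighbors. This adds $1$ to their squares and $\epsilon$ to their entries in $\bc$, and makes their intersection number $1$. After doing this $h-1$ times we have the stated $Q$ and $\bc$, together with $h-1$ orthogonal summands $\langle-1\rangle$ on which the Chern class is $\pm1$. These summands affect neither the spin$^c$ structure nor \eqref{d3}. Since $h\geq2$, the new vector determines $\epsilon$, and hence all the $x_i$.
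\end{proof}

\subsection{Past results on stabilizations and fillings}
The first result we need is due to Fuchs and Tabachnikov \cite{FT} in $\R^3$.

\begin{theorem}[Ding and Geiges, {\cite[Theorem~1]{DG11}}]\label{ft}
If two oriented Legendrian knots $L_0,L_1$ in a contact $3$-manifold are smoothly isotopic, then $S_+^aS_-^b(L_0)$ and $S_+^cS_-^d(L_1)$ are Legendrian isotopic for some $a,b,c,d\geq0$.
\end{theorem}

For an integer $j\geq2$ there are two contact $(j)$-surgeries on a Legendrian knot, and reversing the orientation of the knot exchanges the signs of the stabilizations that define them. So the next result, stated in \cite{MT} for negative stabilizations, applies to both.

\begin{theorem}[Mark and Tosun, {\cite[Theorem~1.1 and Corollary~2.7]{MT}}]\label{mt}
Suppose that a contact surgery with positive integer contact coefficient on a Legendrian knot in a closed contact $3$-manifold is weakly fillable. Then the original contact manifold is weakly fillable. If it is $(S^3,\xi_{std})$, then for one of the orientations of the knot, the positive transverse push-off is the closure of a quasi-positive braid.
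\end{theorem}

\begin{theorem}[Conway, Etnyre, and Tosun, \cite{CET}]\label{cet}
Contact $(+1)$-surgery on a Legendrian knot in $(S^3,\xi_{std})$ is strongly fillable if and only if the knot is Lagrangian slice. Such a knot has $\tb=-1$ and $\rot=0$.
\end{theorem}

\section{Limiting strongly-cosmetic surgeries}\label{limit}

In this section we prove Theorems~\ref{main} and~\ref{fillable}. Both rest on the following proposition, which holds for any contact structure on $Y$.

\begin{proposition}\label{homotopy}
The knot $L$ has two different positive contact surgeries, with the same coefficient, that are homotopic as plane fields if and only if $L$ satisfies \eqref{star}. Any such surgeries have $r>t/2$ and $r\neq0$.
\end{proposition}

We start with the information given by spin$^c$ structures alone.

\begin{lemma}\label{euler}
If two different positive contact surgeries on $L$ with smooth coefficient $r$ have the same spin$^c$ structure, then $t<0$, $r>t/2$, and $r\neq0$.
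\end{lemma}

\begin{proof}
Arrange that the two structures agree near $\partial V$. Choose a Legendrian meridian of $V$ meeting the dividing set in $2a$ points, where $a=p-tq$. Its Thurston-Bennequin invariant with respect to a meridional disk is $-a$. By Section~\ref{torus} its rotation numbers $\theta,\theta'$ in the two structures are distinct, and by the Bennequin inequality $|\theta|,|\theta'|\leq a-1$.

The two spin$^c$ structures differ by the Poincar\'e dual of $\pm(\theta-\theta')/2$ times the core of $V$. Since $L$ is null-homologous, the core generates the summand $\Z/p\Z$ of $H_1(E_L\cup V)=H_1(Y)\oplus\Z/p\Z$. So $p$ divides the non-zero integer $(\theta-\theta')/2$, which gives $0<|p|<a$. That is, $0<|r|<r-t$, and the lemma follows.
\end{proof}

The $d_3$-invariant is controlled by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{estimate}
Let $a_1,\ldots,a_m\geq2$ be integers and define $e_i$ by \eqref{ranges}. Let $v_0,\ldots,v_m$ be integers, and put $v_{m+1}=0$. Suppose that $|z_i|,|z_i'|\leq e_i$ and
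\[
\tfrac12(z_i-z_i')=v_{i-1}-a_iv_i+v_{i+1}\qquad\text{for } 1\leq i\leq m.
\]
If $v_1,\ldots,v_m$ are not all zero, then
\[
\Big|\tfrac12\sum_{i=1}^m(z_i+z_i')v_i\Big|\leq|v_0|-1.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{homotopy}]
Suppose that two different positive surgeries are homotopic. By Lemma~\ref{euler} we have $t<0$, $r>t/2$, and $r\neq0$. Hence either $s>1$, or $t=-1$ and $-1/2<r<0$. In both cases there is a solution $\bu$ of \eqref{crit}, and $\bu\neq0$ because $\bc\neq\bc'$.

\smallskip\noindent
\emph{Case 1: $s>1$.} We use Lemma~\ref{reduce}, with data $(\epsilon,z_i)$ for $\bc$ and $(\epsilon',z_i')$ for $\bc'$. Reversing the orientation of $L$ negates both vectors and does not affect \eqref{star}, so we may assume $\epsilon=1$. Put $\eta=(1-\epsilon')/2\in\{0,1\}$ and $y_i=(z_i-z'_i)/2$. Write $\bu=(u_0,\ldots,u_m)$, and put $u_{m+1}=0$. The first equation in \eqref{crit} reads
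\begin{align}
nu_0+u_1&=\eta(h-1),\label{row0}\\
(u_0-\eta)-a_1u_1+u_2&=y_1,\label{row1}\\
u_{i-1}-a_iu_i+u_{i+1}&=y_i\qquad(2\leq i\leq m),\label{rowi}
\end{align}
where only \eqref{row0} is present if $m=0$.

We claim that $u_0\neq0$. If $u_0=0$, then $u_1\geq0$ by \eqref{row0}. Multiplying \eqref{row1} and \eqref{rowi} by $u_1$ and $u_i$, and adding, gives
\[
\sum_{i=1}^m(u_i-u_{i+1})^2=-\eta u_1-\sum_{i=1}^m(e_iu_i^2+y_iu_i).
\]
Since $|y_i|\leq e_i$, the right side is at most $0$. As $u_{m+1}=0$, this forces $\bu=0$, a contradiction.

Now put $\delta=\frac12\sum_{i=1}^m(z_i+z_i')u_i$. Lemma~\ref{estimate}, with $v_0=u_0-\eta$ and $v_i=u_i$ for $i\geq1$, shows that
\[
|\delta|\leq\max\{|u_0-\eta|-1,\,0\}.
\]
If $\eta=1$, the second equation in \eqref{crit} is $\rho u_0+\delta=0$. Since $|\delta|\leq|u_0|$, we get $|\rho|\leq1$. If $\eta=0$, the equation is $(\rho+h-1)u_0+u_1+\delta=0$, and by \eqref{row0} it becomes
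\[
(\rho-t-1)u_0+\delta=0.
\]
Now $|\delta|<|u_0|$, so $\rho=t+1$. As $t<0$, this says $t+|\rho|=-1$.

\smallskip\noindent
\emph{Case 2: $t=-1$ and $-1/2<r<0$.} Here $k=2$. We use \eqref{diag} and \eqref{rotvec} directly, so $Q$ has diagonal $(0,2,1-b_1,-b_2,\ldots,-b_l)$. Write $\bu=(\alpha,\beta,u_1,\ldots,u_l)$, and put $u_{l+1}=0$. The first two rows of $\bc-\bc'=2Q\bu$ give $\beta=0$ and $\alpha=-u_1$. In particular $u_1,\ldots,u_l$ are not all zero. The third row is
\[
\tfrac12(x_1-x_1')=u_1-b_1u_1+u_2.
\]
So Lemma~\ref{estimate} applies with $a_i=b_i$, $z_i=x_i$, $z_i'=x_i'$, $v_i=u_i$, and $v_0=u_1$. The second equation in \eqref{crit} now gives
\[
|\rho u_1|=\Big|\tfrac12\sum_{i=1}^l(x_i+x_i')u_i\Big|\leq|u_1|-1,
\]
and hence $\rho=0$.

\smallskip
Conversely, suppose that \eqref{star} holds. We may orient $L$ so that $\rho$ is $0$, $1$, or $t+1$. In the notation of Lemma~\ref{reduce}, the following are solutions of \eqref{crit} with $\bc\neq\bc'$. In the second row $t$ is even.
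\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
\rho & r & h & \text{diagonal of } Q & \bc & \bc' & \bu\\ \hline
0 & 1 & 1-t & (1) & (h-1) & (1-h) & (h-1)\\
1 & \frac{t+1}2 & -\frac t2 & (-h,-2) & (h,0) & (2-h,-2) & (-1,-1)\\
t+1 & \frac12 & -t & (0,-2) & (0,2) & (0,0) & (1,0)
\end{array}
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Negative surgeries are excluded as in \cite[Proposition~1.4(1)]{ES}. Attaching $W$ to a Stein filling of $Y$, two different negative surgeries give Stein structures on one smooth $4$-manifold. Their Chern classes differ on $H_2(W)$, so the contact structures on the boundary are not isotopic \cite[Theorem~1.2]{LM}. For positive surgeries the first statement follows from Proposition~\ref{homotopy}.

Now suppose that $L$ destabilizes with both signs. Then for each sign, $\partial E_L$ has a collar in $E_L$ that is a basic slice of that sign with slopes $t$ and $t+1$ \cite{EH}. Given a positive surgery, choose the collar whose sign is opposite to that of an outer slice of $V$. The path $\infty,t,t+1$ can be shortened, so the union of the two slices is overtwisted. Thus all positive surgeries on $L$ are overtwisted. If \eqref{star} holds, two different ones are homotopic by Proposition~\ref{homotopy}, and hence isotopic by \cite{Eliashberg}.
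\end{proof}

\begin{proof}[Proof of Theorem~\ref{fillable}]
Suppose that a weakly fillable surgery $\xi$ on $L$ is isotopic to a different one. By the previous proof $\xi$ is a positive surgery and \eqref{star} holds. Since $t+\rho$ is odd, \eqref{star} implies $t+|\rho|\leq-1$.

We first find a fillable surgery on $L$ with positive integer contact coefficient. Let $r=r_0,r_1,\ldots,r_j=t$ be the signed path describing $\xi$. For $i<j$ let $\xi_i$ be the contact structure obtained by filling $E_L$ according to the part of the path that starts at $r_i$, forgetting the sign on its first edge.

For $i\leq j-2$, the innermost solid torus of $\xi_{i+1}$, with meridian $r_{i+1}$ and dividing slope $r_{i+2}$, is a standard neighborhood of a Legendrian knot. We obtain $\xi_i$ by contact surgery on this knot, gluing in the torus with path $r_i,r_{i+1},r_{i+2}$. The coefficient is an integer because $r_i$ is adjacent to the meridian $r_{i+1}$, and the contact coefficient is positive because the path passes through this meridian. Theorem~\ref{mt} and induction show that every $\xi_i$ is weakly fillable.

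If $r>t+1$, then $r_{j-1}=\infty$, and $\xi_{j-2}$ is the surgery we want. Otherwise $\xi_{j-1}$ is contact $(1/k)$-surgery on $L$ for some $k\geq1$. Contact $(+1)$-surgery on $L$ is obtained from it by $k-1$ Legendrian surgeries, so it is weakly fillable.

By Theorem~\ref{mt}, a transverse push-off of $L$ is the closure of a quasi-positive braid. Its self-linking number, which is $t-\rho$ or $t+\rho$, therefore equals $2g_4(L)-1$ by \cite{Rudolph}. Thus
\[
-1\leq2g_4(L)-1\leq t+|\rho|\leq-1,
\]
and equality holds throughout.
\end{proof}

\section{Strongly-cosmetic surgeries on Lagrangian slice knots}\label{slice}

In this section we prove Theorem~\ref{examples}. For the unknot with $\tb=-1$, the sign of the outer slice has no effect on a positive surgery. We will knot the unknot by a Legendrian surgery in its complement, while keeping this property. Producing Lagrangian slice knots by such surgeries is an idea from \cite{CET}. We need a version of Theorem~\ref{ft} in which the contact structure moves.

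\begin{lemma}\label{loop}
Let $\zeta_\tau$, $\tau\in S^1=[0,1]/(0\sim1)$, be a loop of contact structures on an open solid torus $N$, and let $\Lambda$ be an oriented core of $N$ that is Legendrian for $\zeta_0$. Suppose that the planes $\zeta_\tau$ form a trivial bundle over $S^1\times N$. Then, after reparametrizing the loop, there is a loop of knots $\Lambda_\tau\subset N$ such that $\Lambda_\tau$ is Legendrian for $\zeta_\tau$ and $\Lambda_0$ is a stabilization of $\Lambda$.
\end{lemma}

\begin{proof}
For each $\tau$ there is a $\zeta_\tau$-Legendrian knot smoothly isotopic to $\Lambda$ in $N$, and by Gray's theorem it extends to a Legendrian family for nearby parameters. By compactness we get a partition of $[0,1]$ into finitely many intervals, each carrying such a family. Add the constant family $\Lambda$ at both ends.

At each junction we have two Legendrian knots that are smoothly isotopic in $N$. By Theorem~\ref{ft}, applied in $N$, they have Legendrian isotopic stabilizations. Stabilizations commute and can be performed in families. So if we stabilize the first family sufficiently many times with both signs, we can stabilize each later family to match the one before it. Let $\zeta_\tau$ pause at each junction while the Legendrian isotopy is carried out. We obtain a Legendrian family from $S_+^aS_-^b(\Lambda)$ to $S_+^cS_-^d(\Lambda)$ for some $a,b,c,d$.

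Embed $N$ in $S^3$. The linking number of a knot with its contact push-off is constant in the family, so $a+b=c+d$. The rotation number with respect to a trivialization over $S^1\times N$ is also constant, so $a-b=c-d$. Hence $(a,b)=(c,d)$, and the family closes up.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Let $U$ be the Legendrian unknot in $S^3$ with $\tb=-1$. Its exterior $E_U$ is a solid torus with meridian $0$ and dividing slope $-1$. Let $B_+$ and $B_-$ be the two basic slices with slopes $\infty$ and $-1$, and with the same boundary data. Gluing them to $E_U$ gives two contact structures $\zeta_+$ and $\zeta_-$ on one solid torus $Z$, which agree on $E_U$ and near $\partial Z$.

\smallskip\noindent
\emph{Step 1: an isotopy for the unknot.} The path $\infty,-1,0$ can be shortened and its last edge is unsigned, so both structures are tight. The dividing slope $\infty$ is adjacent to the meridian $0$, so $Z$ has only one tight structure with these boundary data. Hence there is a path of contact structures $\zeta_\tau$ from $\zeta_+$ to $\zeta_-$ that is constant near $\partial Z$.

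Fix an interior point $o$ of $E_U$. The planes $\zeta_\tau(o)$ trace a loop in the $2$-sphere of cooriented planes at $o$. This loop is contractible, so after applying a loop of diffeomorphisms supported near $o$ we may assume that $\zeta_\tau(o)$ is constant. By the parametric Darboux theorem we may then assume that $\zeta_\tau$ is constant on a ball around $o$.

Let $Y_0$ be $S^1\times S^2$ with its tight contact structure, and form the contact connected sum with $Y_0$ inside this ball. We get a path $\zeta_\tau$ on $Z\#Y_0$ that is constant near the boundary and on the summand $Y_0$. Its restriction to $E_U\#Y_0$ is a loop. We regard $E_U\#Y_0$ as the exterior of $U$ in $S^3\#Y_0=Y_0$.

\smallskip\noindent
\emph{Step 2: the knot $L$.} The group $\pi_1(E_U\#Y_0)$ is free on a meridian $x$ of $U$ and a generator $y$ of $\pi_1(Y_0)$. Fix an integer $j\geq1$ and put
\[
w=xy^jx^{-1}y^{-j-1}=x\cdot(y^jx^{-1}y^{-j})\cdot y^{-1}.
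\]
Starting from $S^1\times\{pt\}$ and pushing two fingers across $U$, we obtain a knot in $E_U\#Y_0$ that represents $w$ and is isotopic to $S^1\times\{pt\}$ in $Y_0$. Let $\Lambda$ be a Legendrian approximation of it, and let $N\subset E_U\#Y_0$ be an open tubular neighborhood of $\Lambda$.

The planes $\zeta_\tau$ form an oriented bundle over $S^1\times(E_U\#Y_0)$. The knot $\Lambda$ is homologous to a curve in the summand $Y_0$, where the loop is constant. So the Euler class of this bundle vanishes on $S^1\times\Lambda$, and the bundle is trivial over $S^1\times N$. Let $\Lambda_\tau$ be the loop of knots given by Lemma~\ref{loop}.

Any integral surgery on $S^1\times\{pt\}\subset Y_0$ gives $S^3$. Thus Legendrian surgery on $\Lambda_0\subset Y_0$ gives a Stein fillable structure on $S^3$, which must be $\xi_{std}$. Let $L$ be the image of $U$ in this manifold.

Contact $(+1)$-surgery on $U\subset Y_0$ gives the tight $\#^2S^1\times S^2$, and contact $(+1)$-surgery on $L$ is obtained from this by Legendrian surgery on $\Lambda_0$. It therefore bounds a Stein domain $X$ with two $1$-handles, one $2$-handle, and $\pi_1(X)=\langle x,y\mid w\rangle$. By Theorem~\ref{cet}, $L$ is Lagrangian slice and $\tb(L)=-1$. In particular, slopes on $\partial E_L$ agree with those on $\partial E_U$. A contact surgery on $L$ with $r>0$ has $s>1$, so it is obtained from contact $(+1)$-surgery by Legendrian surgeries and is Stein fillable.

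The maps $\pi_1(E_L)\to\pi_1(\partial X)\to\pi_1(X)$ are surjective, the second because $X$ has no handles of index greater than $2$. All three groups have abelianization $\Z$. So the Alexander module of $L$ maps onto that of $\pi_1(X)$, which is $\Z[T^{\pm1}]/(jT-j-1)$, and $(j+1)/j$ is a root of the Alexander polynomial of $L$. Hence $L$ is non-trivial, and infinitely many knot types occur as $j$ varies.

\smallskip\noindent
\emph{Step 3: an isotopy for $L$.} Legendrian surgery on $\Lambda_0$ in $(Z\#Y_0,\zeta_\pm)$ gives $E_L\cup B_\pm$. Choose a compact solid torus $N_0\subset N$, concentric with $\Lambda$, that contains all the $\Lambda_\tau$ in its interior. Using a loop of standard neighborhoods, perform Legendrian surgery on $\Lambda_\tau$ in $(Z\#Y_0,\zeta_\tau)$ for each $\tau$.

Each $\Lambda_\tau$ is a core of $N_0$, so the surgered copies of $N_0$ form a bundle of solid tori over $S^1$, trivialized near the boundary. A diffeomorphism of a solid torus that is the identity near the boundary is isotopic to the identity relative to the boundary. So the trivialization extends over the whole bundle. We thus obtain a path of contact structures on one fixed manifold, constant near the boundary, from $E_L\cup B_+$ to $E_L\cup B_-$.

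Finally, let $r=p/q>0$. The last edge of the minimal path from $r$ to $-1$ joins $\infty$ to $-1$, and it is not the first edge. So every contact surgery on $L$ with smooth coefficient $r$ has the form $E_L\cup B_\pm\cup V'$, and both signs give a tight surgery torus. Changing the sign changes the rotation number of the meridian by $\pm2p\neq0$, so the two surgeries are different. Extending our path by the constant path on $V'$ and applying Gray's theorem shows that they are isotopic.
\end{proof}

\section{Weakly-cosmetic surgeries}

We now combine the mirror map used in \cite[Remark~1.5]{ES} with Theorem~\ref{ft}.

\begin{proof}[Proof of Proposition~\ref{weak}]
Let $\mu$ be the contactomorphism of $(S^3,\xi_{std})$ given in standard coordinates on $\R^3$ by $(x,y,z)\mapsto(x,-y,-z)$. It reverses the coorientation and is smoothly isotopic to the identity. It preserves $\tb$, negates $\rot$, and exchanges $S_+$ and $S_-$.

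By Theorem~\ref{ft}, there is an $a_0$ such that for all $a,b\geq a_0$ the knot $J=S_+^aS_-^b(L)$ is Legendrian isotopic to $S_+^cS_-^d(\mu(L))$ for some $c,d\geq0$. The latter knot is $\mu(J')$, where $J'=S_+^dS_-^c(L)$. Thus $\tb(J')=\tb(J)$ and $\rot(J')=-\rot(J)$, and the Legendrian surgeries on $J$ and $J'$ are contactomorphic. Both are contact $(-a-b-1)$-surgeries on $L$, and they are different if $\rot(J)=\rho+a-b$ is non-zero. This can be arranged for every sufficiently large value of $a+b$.
\end{proof}

\section{Cosmetic surgeries in other manifolds}

In this section we prove Theorem~\ref{ambient}. The obstruction is the mod $2$ grading of a plane field, familiar from Floer theory, which we read off from a surgery diagram.

Suppose that a contact rational homology sphere $(M,\xi)$ is given by a contact $(\pm1)$-surgery diagram in $S^3$, with $\kappa$ coefficients equal to $+1$. Let $X$ be the associated $4$-manifold and $c$ the class given by the rotation numbers. Since $\sigma(X)+b_2(X)=2b_2^+(X)$, formula \eqref{d3} for this diagram can be written as
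\[
d_3(\xi)=\tfrac14\big(c^2-\sigma(X)\big)-b_2^+(X)+\kappa.
\]
On a closed spin$^c$ $4$-manifold we have $c^2\equiv\sigma\pmod8$. So modulo $2$ the first term depends only on $M$ and the spin$^c$ structure of $\xi$. It follows that
\[
P(\xi)=\kappa+b_2^+(X)\in\Z/2\Z
\]
is a contactomorphism invariant. Reversing the coorientation only replaces $c$ by $-c$, so it does not change $P$.

\begin{lemma}\label{parity}
Let $\xi$ be a contact surgery on $L$ with $r\neq0$. Then $P(\xi)=P(\xi_Y)$ if and only if $r$ and $r-t$ have the same sign.
\end{lemma}

\begin{proof}
We have $P(\xi)-P(\xi_Y)=k+b_2^+(W)$. Diagonalize the matrix \eqref{diag}, starting from its last entry. This corresponds to a sequence of slam dunks, so the first entry becomes $r$. For $i\geq2$ the entry $-b_i$ becomes $-[b_i,\ldots,b_l]<0$. If $s>0$ and $l>0$, the entry $1-b_1$ becomes $1-[b_1,\ldots,b_l]<0$. If $s>0$, each of the $k-1$ twos becomes a number larger than $1$, since $2-1/\lambda>1$ when $\lambda<0$ or $\lambda>1$.

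Let $\iota$ be $1$ if $r>0$ and $0$ otherwise. We have shown that $k+b_2^+(W)$ equals $\iota$ if $s<0$, and $2k-1+\iota$ if $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ambient}]
Neither coefficient is $0$, since only $0$-surgery has $b_1>0$. Item~(1) now follows from Lemma~\ref{parity}.

For Item~(2), comparing first homology groups gives $\{r,r'\}=\{-n,n\}$ for some $n>0$, and then Item~(1) gives $|t|<n$. Boyer and Lines \cite{BL} showed, using the Casson-Gordon invariant, that if $p/q$ and $p/q'$ surgeries on a knot in an integer homology sphere are orientation-preserving diffeomorphic, then the Dedekind sums $\mathrm{s}(q,p)$ and $\mathrm{s}(q',p)$ agree; see also \cite[Section~2]{NiWu}. Since $\mathrm{s}(\pm1,n)=\pm(n-1)(n-2)/12n$, we get $n\leq2$.

The surgery with coefficient $-n$ is Legendrian surgery on a $(t+n-1)$-fold stabilization of $L$, with rotation number $c_-$, say. The surgery with coefficient $n$ is described by $Q=(n)$ and $c_+=\rho\pm(n-t-1)$. This is Lemma~\ref{reduce} if $s>1$, and is immediate if $s=1$. By \eqref{d3}, equality of the $d_3$-invariants says
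\[
\tfrac14\big(1-c_-^2/n\big)=\tfrac14\big(c_+^2/n-5\big)+1,\qquad\text{that is,}\qquad c_-^2+c_+^2=2n.
\]
If $n=1$, then $t=0$ and $c_\pm=\rho$, so $|\rho|=1$. If $n=2$, then $\{|c_-|,|c_+|\}=\{0,2\}$. When $t=\pm1$ one of $c_\pm$ equals $\rho$, so $|\rho|$ is $0$ or $2$. When $t=0$ both $c_-$ and $c_+$ differ from $\rho$ by $1$, so $|\rho|=1$.
\end{proof}

\begin{remark}
In the settings of \cite{ES} and \cite{CDS}, Floer theory shows that the coefficients are $\pm2$ or $\pm1/q$ and that $\tb(L)\leq-1$. Item~(1) then forces the coefficients to be $\pm2$ and $\tb(L)=-1$, with no further $d_3$ computation.
\end{remark}

\appendix
\section{An estimate for tridiagonal systems}

\begin{proof}[Proof of Lemma~\ref{estimate}]
Put $A_i=|v_i|$ and $\omega_i=\frac12|z_i+z_i'|$. Since
\[
\tfrac12|z_i+z_i'|+\tfrac12|z_i-z_i'|=\max\{|z_i|,|z_i'|\}\leq e_i,
\]
we have both
\[
\omega_i\leq e_i\qquad\text{and}\qquad \omega_i\leq e_i-a_iA_i+A_{i-1}+A_{i+1}.
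\]
If $A_i\geq1$, add $A_i-1$ times the first inequality to the second to get
\[
\omega_iA_i\leq A_{i-1}+A_{i+1}-(a_i-e_i)A_i.
\]
This also holds when $A_i=0$. Recall that $a_1-e_1=1$ and that $a_i-e_i=2$ for $i\geq2$.

Let $j\geq1$ be the largest index with $A_j\neq0$, so that $A_{j+1}=0$. Summing over $1\leq i\leq j$, the right side telescopes:
\[
\sum_{i=1}^m\omega_iA_i\leq(A_0-A_1+A_2)+\sum_{i=2}^j(A_{i-1}-2A_i+A_{i+1})=A_0-A_j.
\]
Since $A_j\geq1$, the lemma follows from the triangle inequality.
\end{proof}

\end{document}
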